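# Complete Oracle-Free Conformance Tests for Quantum Error-Correction Decoder Libraries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shen and Zhong showed that a decoder can be proved suboptimal without a reference solver, by comparing its answers on two relabellings of one instance. Their certificate needs a returned correction, is evaluated on graphs, and misses any suboptimality the two answers share. We give oracle-free tests with guaranteed detection, for both optimisation capabilities in their vocabulary. For minimum-weight decoding on graphs, one further call per detection event yields a number that lies between the largest and the total excess weight of the answers. Every suboptimal answer is therefore detected. For degenerate maximum-likelihood decoding we treat arbitrary detector error models, hyperedges included, and read only predicted observables. An audit of each logical failure never fires on a conforming library. It catches any library whose logical error rate exceeds $1+\varepsilon$ times the optimum within $O(1/\varepsilon)$ failures, whatever the code size. The audit also tests approximate declarations, and it bounds the optimal error rate from below without trusting the library. When failures are rare, its number of calls is optimal up to a constant. All results are proved, and we report no experiments.

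## 1 Introduction

A caller who adopts a decoder library wants to know whether its answers are as good as it claims. A logical error rate cannot settle this, because it does not say how many of the counted failures a better decoder would have avoided. A trusted reference decoder can settle it, but outside matching the reference problem is NP-hard or #P-hard [3, 14].

Shen and Zhong [1] proposed checking the library against itself. They decode two relabellings of one instance, and if the two corrections are feasible and differ in weight, the heavier is not minimal. A firing is a proof, but silence proves nothing. For one of their subjects the certificate witnessed 26 of 920 suboptimal answers. A decoder that always returns a *maximum*-weight feasible correction would never trigger it, since the maximum is the same under every relabelling. Their vocabulary also names exact maximum-likelihood decoding, for which they give no test.

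### 1.1 A decoder's answers can bound the optimum from below

Two feasible answers give two upper bounds on the optimum. To learn something from silence, a test needs a lower bound. We obtain one by asking the library about related instances and combining its answers through an inequality that holds whether or not they are right. Right answers make the inequality tight.

### 1.2 Contributions

1. **A minimum-weight certificate that misses nothing.** On a graph with $m$ edges and a syndrome $\sigma$, at most $|\sigma|$ further calls and $O(m\log m)$ operations give a two-sided bound on the excess weight (Theorem 2). It detects everything the relabelling certificate could detect in the tested answer, and every other suboptimality too.

2. **A complete test of maximum-likelihood decoding on every model.** The test needs no correction, no soft output and no graph structure. It accepts every library that meets a declared approximation factor $\xi\ge1$. It rejects every library whose error rate is at least $(1+\varepsilon)\xi$ times the optimum (Theorem 7).

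3. **A lower bound on the optimal error rate from an untrusted library.** The same audit gives an unbiased estimate of a quantity that never exceeds the optimal logical error rate. With an exact library it is within a factor $1+\varepsilon/2$ of that rate (Theorem 7).

4. **Limits.** No black-box test saves more than a constant factor in calls when failures are rare (Theorem 10). The first result has no deterministic extension to hyperedges unless NP = coNP (Proposition 5).

### 1.3 How the paper is arranged

Section 2 fixes notation and Section 3 gives both ideas informally. Sections 4 and 5 contain the two tests and can be read independently. Section 6 treats cost and scope. Section 7 separates what is new from what is borrowed.

## 2 Decoding, and what a library promises

### 2.1 Models and capabilities

A *model* has $m$ independent mechanisms with rational probabilities $p_i\in(0,1/2)$, a binary detector matrix $H$ and a binary observable matrix $\Lambda$. An error $e\in\mathbb F_2^m$ has probability $P(e)$, syndrome $He$ and class $\Lambda e$. Mechanism $i$ has weight $w_i=\ln\frac{1-p_i}{p_i}$, and $W(c)$ is the total weight of a correction $c$. Put

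$$\mathrm{OPT}(\sigma)=\min_{Hc=\sigma}W(c),\qquad Z(\sigma,\ell)=\sum_{He=\sigma,\ \Lambda e=\ell}P(e).$$

The smallest logical error rate of any decoder is

$$P_{\rm opt}=\sum_\sigma\Big(\sum_\ell Z(\sigma,\ell)-\max_\ell Z(\sigma,\ell)\Big).$$

We keep the capability names of [1].

- An answer $c$ meets $L_2$ if $Hc=\sigma$ and $W(c)=\mathrm{OPT}(\sigma)$.
- An answer $\hat\ell$ meets $L_3(\xi)$ if $\xi\,Z(\sigma,\hat\ell)\ge\max_\ell Z(\sigma,\ell)$. The case $\xi=1$ is the capability $L_3$ of [1].

A library that returns a correction $c$ is read as predicting the class $\Lambda c$.

On an ordinary shot, the library's prediction is a possibly random function of $\sigma$, independent of earlier calls. Its failure probability is $P_{\rm dec}$. Its answers to a test's additional calls may be stateful or adversarial. It sees only the calls made to it.

### 2.2 The running example

We reuse the distance-3 instance of [1]. Six detectors sit in three rows, $(0,1)$, $(2,3)$ and $(4,5)$. Seven edges join grid neighbours, and six more join each detector to the boundary $b$. All weights are equal, and we take them as the unit. For $\sigma=\{0,1,2,5\}$, Shen and Zhong observed answers of weight 3 and 5 under two orderings. Had the library returned weight 5 under both, their check would have stayed silent.

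## 3 Overview

For $L_2$, we delete one detection event at a time and decode what is left. If all the answers are optimal, the sum of their weights equals a quantity that one shortest-path computation can evaluate. Any suboptimal answer breaks the equality.

For $L_3$, we run an ordinary error-rate benchmark and examine only the failures. A failure is excusable if the predicted class was at least as likely as the true one. Each class probability is an exponentially long sum, so we estimate it by asking the library about one mechanism at a time. The injected error is used for the true class, and a freshly generated error for the predicted class. With this arrangement, wrong answers cannot raise the rate of excused failures much above $P_{\rm opt}$.

## 4 A certificate that misses no suboptimal matching

### 4.1 Leaving one event out

In this section every mechanism flips one or two detectors. The model is then a weighted graph $G$, with a boundary vertex $b$ if some mechanism flips only one. We assume $G$ is connected; otherwise each component is treated separately. Write $\mathrm{dist}$ for shortest-path distance.

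Let $r=b$ if $b$ exists, and let $r$ be any vertex otherwise. Let $T=\sigma$ if $|\sigma|$ is even, and $T=\sigma\cup\{b\}$ if it is odd. Let $U$ consist of $T$ and one additional point located at $r$, so that $|U|$ is odd.

For $t\in U$, let $\sigma_t$ be the set of detectors that occur an odd number of times among the locations of $U\setminus\{t\}$. For a point located at $r$ this is $\sigma$ itself. When there is a boundary and $t\in\sigma$, it is $\sigma\setminus\{t\}$.

We use the theorem of Edmonds and Johnson [11]: with nonnegative weights, a minimum $T$-join costs the same as a minimum perfect matching of $T$ under $\mathrm{dist}$. Two points at one location can be paired at no cost. Hence $\mathrm{OPT}(\sigma_t)$ is the minimum cost of a perfect matching of $U\setminus\{t\}$.

For nonnegative costs $\tau$ on the pairs of $U$, let $\mathrm{odd}(\lambda)$ count the odd-sized components of the graph on $U$ formed by the pairs with $\tau\le\lambda$. Define

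$$F(\tau)=\int_0^\infty\frac{\mathrm{odd}(\lambda)-1}{2}\,d\lambda .$$

**Definition 1 (Leave-one-out gap).** Decode every $\sigma_t$ and check that each answer explains its syndrome. An answer that does not is already a violation. Let $y_t$ be the weight of the answer for $\sigma_t$, and set

$$\tau(s,t)=y_s+y_t+\mathrm{dist}(s,t),\qquad \Gamma=\sum_{t\in U}y_t-F(\tau).$$

**Theorem 2 (The gap brackets the excess).** Let $\Delta_t=y_t-\mathrm{OPT}(\sigma_t)$. For any feasible answers,

$$\max_{t\in U}\Delta_t\ \le\ \Gamma\ \le\ \sum_{t\in U}\Delta_t .$$

In particular, $\Gamma=0$ exactly when every answer is minimum-weight. The test makes at most $|\sigma|$ calls beyond the call on $\sigma$, all on the caller's own model. Given the $y_t$, computing $\Gamma$ takes $O(m\log m)$ arithmetic operations.

### 4.2 Why the bracket holds

A matching of $U$ is *near-perfect* if it misses exactly one point.

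**Lemma 3.** Every near-perfect matching $N$ has $\tau(N)\ge F(\tau)$.

*Proof.* At level $\lambda$, each odd component contains either the missed point or an end of a pair of $N$ that leaves the component. Such a pair costs more than $\lambda$. So at least $(\mathrm{odd}(\lambda)-1)/2$ pairs of $N$ cost more than $\lambda$. Integrate over $\lambda$. ∎

**Lemma 4.** If every point is missed by some minimum-cost near-perfect matching, then that minimum cost equals $F(\tau)$.

Lemma 4 is a form of known matching duality [6, 21, 22]. Appendix A.1 gives a direct proof.

*Proof of Theorem 2.* Put $Y=\sum_ty_t$. A near-perfect matching $N$ that misses $t$ satisfies

$$\tau(N)=\mathrm{dist}(N)+Y-y_t. \tag{1}$$

Choose $N$ with $\mathrm{dist}(N)=\mathrm{OPT}(\sigma_t)$. Lemma 3 gives $Y-\Delta_t\ge F(\tau)$, which is the left inequality.

Now define $\tau^*$ and $Y^*$ from the true optima $\mathrm{OPT}(\sigma_t)$ in place of the $y_t$. By (1), every near-perfect matching has $\tau^*$-cost at least $Y^*$, and for each $t$ some matching that misses $t$ attains it. Lemma 4 gives $F(\tau^*)=Y^*$.

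The answers are feasible, so $\tau\ge\tau^*$. At each level the components for $\tau$ therefore refine those for $\tau^*$. An odd component that splits leaves at least one odd part, so $F(\tau)\ge F(\tau^*)$. Thus $\Gamma\le Y-Y^*=\sum_t\Delta_t$. Appendix A.2 proves the time bound. ∎

The answers themselves form the certificate, since anyone can recompute $\Gamma$ from them. The bracket also handles rounding. A library that stays within $\eta$ of every optimum has $\Gamma\le(|\sigma|+2)\eta$.

### 4.3 The running example, decided

Here $U=\{0,1,2,5,b\}$. Exact answers give $y_0=3$, $y_1=y_2=y_5=2$ and $y_b=3$, so $Y=12$. No pair has $\tau<6$, and the pairs with $\tau=6$ connect all five points. So $F=2\cdot6=12$ and $\Gamma=0$.

Suppose instead that the library returns weight 5 on $\sigma$ under every relabelling, and is exact on the other four syndromes. Then $Y=14$. The four detectors still merge at level 6, leaving $b$ as the only odd component, so $F=12$. The gap is $\Gamma=2$, exactly the excess.

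### 4.4 Why this certificate stops at graphs

**Proposition 5.** Consider models in which each mechanism flips at most three detectors. Suppose a deterministic polynomial-time test accepts whenever all the library's answers meet $L_2$, and accepts only if the answer on $\sigma$ meets $L_2$. Then NP = coNP.

*Proof.* For such models it is NP-complete to decide whether $\sigma$ has a correction with at most $q$ mechanisms [3]. Give all mechanisms equal weight. A no-instance either has no correction, which elimination detects, or has an accepting transcript whose answer on $\sigma$ uses more than $q$ mechanisms. A yes-instance has neither. So the complement is in NP. ∎

The next section gets past graphs by using the injected error and by measuring optimality through the logical error rate.

## 5 Which failures could have been avoided?

### 5.1 Reading a probability from yes-or-no answers

The model is now arbitrary. Stack $H$ and $\Lambda$ into a matrix $A$ with columns $A_1,\dots,A_m$, and let $d=m-\operatorname{rank}A$. Order the mechanisms so that the last $m-d$ columns are a basis of the column space. Call the first $d$ mechanisms *free*.

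A pair $v=(\sigma,\ell)$ is *attainable* if it lies in the column space. In that case each $x\in\mathbb F_2^d$ is the free part of exactly one error $E(v,x)$ with $A\,E(v,x)=v$.

Fix rationals $0<\varepsilon\le1$ and $\xi\ge1$, and set

$$g=1+\frac{\varepsilon}{12d},\qquad \kappa=g^{4d}\le\exp(\varepsilon/3)\le1+\frac\varepsilon2,\qquad h=\max\Big\{1,\Big\lceil\frac{\ln\xi}{\ln g}\Big\rceil\Big\}.$$

Let $p_*=\prod_ip_i$, and let $J$ be the least odd positive integer with $g^J\ge1/p_*$. If $d=0$, set $\kappa=1$; no probes are then needed.

Take an attainable $v$, an index $i\le d$ and bits $x_1,\dots,x_{i-1}$. Put $u=v+\sum_{j<i}x_jA_j$. Let $S(u)$ be the probability that the columns of the firing mechanisms among $i+1,\dots,m$ sum to $u$, and let

$$a=\frac{S(u+A_i)}{S(u)} .$$

These mechanisms include the basis, so both probabilities lie in $[p_*,1]$. Hence $g^{-J}\le a\le g^J$. Given $Ae=v$ and the earlier bits, the odds of $e_i=1$ are $o_ia$, where $o_i=p_i/(1-p_i)$.

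**A probe.** For an odd integer $j$, build the following model.

- Take $h$ disjoint copies of mechanisms $i+1,\dots,m$. Each copy has its own copy of the rows of $A$, all treated as detectors.
- Add one shared mechanism with prior odds $g^{-jh}$. It flips $A_i$ in every copy, and it alone flips the single observable.

Decode the syndrome $(u,\dots,u)$. The posterior odds of the observable are $(a/g^j)^h$. Since $\xi^{1/h}\le g$, an answer that meets $L_3(\xi)$ satisfies

$$\text{answer }1\ \Rightarrow\ a\ge g^{j-1},\qquad \text{answer }0\ \Rightarrow\ a\le g^{j+1}. \tag{2}$$

For $j<0$ the shared prior exceeds $1/2$. In that case we invert its odds, replace $u$ by $u+A_i$ and negate the answer. This poses the same question with a legal prior.

**The search.** Start from the odd integers $(\mathit{lo},\mathit{hi})=(-J,J)$. Probe an odd $j$ nearest the midpoint. Set $\mathit{lo}=j$ on answer 1 and $\mathit{hi}=j$ on answer 0. Stop when $\mathit{hi}=\mathit{lo}+2$, which takes at most $\lceil\log_2J\rceil$ probes. Put $\hat a=g^{\mathit{lo}+1}$ and

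$$q_i(1)=\frac{o_i\hat a}{1+o_i\hat a},\qquad q_i(0)=1-q_i(1).$$

Whatever the library answers, $q_i$ is a strictly positive distribution on $\{0,1\}$.

### 5.2 The audit

**Definition 6 (Audit of a failure).** Suppose an injected error $e$ has syndrome $\sigma$ and class $\ell$, and the library predicted $\hat\ell\ne\ell$. If $(\sigma,\hat\ell)$ is not attainable, set $\rho=0$. Otherwise proceed as follows.

1. *Injected pass.* Take $v=(\sigma,\ell)$ and let $x$ be the free part of $e$. For $i=1,\dots,d$ in order, obtain $q_i$ from the search with prefix $x_1,\dots,x_{i-1}$. Put $\hat Z=P(e)/\prod_iq_i(x_i)$.
2. *Generated pass.* Take $v'=(\sigma,\hat\ell)$. For $i=1,\dots,d$ in order, obtain $q'_i$ from the search with prefix $x'_1,\dots,x'_{i-1}$, and draw $x'_i$ from $q'_i$. Put $e'=E(v',x')$ and $\hat Z'=P(e')/\prod_iq'_i(x'_i)$.
3. Set $\rho=\hat Z'/\hat Z$.

The audit *fires* if $\rho<1/(\xi\kappa)$.

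Score a successful shot as $0$ and a failed shot as $\min\{1,\rho\}$. Let $B$ be the expected score.

**Theorem 7 (The audit is sound and complete).** For every model:

(a) If the prediction and all probe answers meet $L_3(\xi)$, the audit does not fire.

(b) For every library,
$$\Pr[\text{the shot fails and the audit does not fire}]\le\xi\kappa P_{\rm opt}.$$
If $P_{\rm dec}>0$ and $P_{\rm dec}\ge(1+\varepsilon)\xi P_{\rm opt}$, each audit fires with probability at least $\varepsilon/4$. So $\lceil(4/\varepsilon)\ln(1/\delta)\rceil$ audits produce a firing with probability at least $1-\delta$.

(c) For every library, $B\le P_{\rm opt}\le P_{\rm dec}$. If all answers meet $L_3(\xi)$, then $B\ge P_{\rm dec}/(\xi\kappa)$. If there is one observable and the probe answers meet $L_3(\xi)$, then $B\ge P_{\rm opt}/\kappa$, however poor the predictions are.

An audit makes at most $2d\lceil\log_2J\rceil$ calls, where $J=O\big(1+(d/\varepsilon)\ln(1/p_*)\big)$. Each probe has at most $hm$ mechanisms, and $h=1$ when $\xi=1$.

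### 5.3 Two lemmas and the proof

The first lemma assumes nothing about the answers.

**Lemma 8 (Wrong answers cannot inflate the score).** For every library and every history of earlier calls, $B\le P_{\rm opt}$.

*Proof.* Fix the history and the library's random coins, so that its answers are determined by the calls it receives. Fix $\sigma$, which determines $\hat\ell$. If $(\sigma,\hat\ell)$ is not attainable, this syndrome scores $0$. Otherwise fix an attainable class $\ell\ne\hat\ell$, and write

$$f(x)=P(E(v,x)),\qquad f'(x')=P(E(v',x')).$$

These sum to $Z(\sigma,\ell)$ and $Z(\sigma,\hat\ell)$ respectively.

In the injected pass, no call made up to and including step $i$ depends on $x_i,\dots,x_d$. So $q_i$ is a function of the prefix, and $Q(x)=\prod_iq_i(x_i)$ sums to $1$ over $x$. In the generated pass the answers may also depend on $x$. For each $x$, the product $Q'_x(x')=\prod_iq'_i(x'_i)$ sums to $1$ over $x'$.

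The pair $(\sigma,\ell)$ therefore contributes to $B$ exactly

$$\sum_{x,x'}f(x)Q'_x(x')\min\Big\{1,\frac{f'(x')Q(x)}{f(x)Q'_x(x')}\Big\}=\sum_{x,x'}\min\big\{f(x)Q'_x(x'),\ Q(x)f'(x')\big\}.$$

The first argument of the last minimum sums to $Z(\sigma,\ell)$, and the second sums to $Z(\sigma,\hat\ell)$. So the contribution is at most $\min\{Z(\sigma,\ell),Z(\sigma,\hat\ell)\}$.

Let $\ell^\circ$ be a most likely class for $\sigma$. Bound the term $\ell=\ell^\circ$, if it occurs, by $Z(\sigma,\hat\ell)$. Bound every other term by $Z(\sigma,\ell)$. This gives

$$\sum_{\ell\ne\hat\ell}\min\{Z(\sigma,\ell),Z(\sigma,\hat\ell)\}\le\sum_{\ell\ne\ell^\circ}Z(\sigma,\ell).$$

Summed over $\sigma$, the right side is $P_{\rm opt}$. Finally, average over the coins. ∎

**Lemma 9 (Conforming answers give accurate estimates).** If all probe answers meet $L_3(\xi)$, then for every $x$ and $x'$,

$$\frac1\kappa\cdot\frac{Z(\sigma,\hat\ell)}{Z(\sigma,\ell)}\ \le\ \rho\ \le\ \kappa\cdot\frac{Z(\sigma,\hat\ell)}{Z(\sigma,\ell)} .$$

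*Proof.* The unattainable case is immediate. Otherwise, (2) and the initial bounds on $a$ show that each search ends with $g^{\mathit{lo}-1}\le a\le g^{\mathit{lo}+3}$. So $\hat a$ is within a factor $g^2$ of $a$.

Changing odds $s$ by a given factor changes each of $s/(1+s)$ and $1/(1+s)$ by at most that factor. Hence $q_i(x_i)$ is within a factor $g^2$ of the true conditional probability of $x_i$.

By the chain rule, those conditional probabilities multiply to $P(e)/Z(\sigma,\ell)$. Thus $\hat Z$ is within a factor $g^{2d}$ of $Z(\sigma,\ell)$. The same argument applies to $\hat Z'$ and $Z(\sigma,\hat\ell)$, and $g^{4d}=\kappa$. ∎

*Proof of Theorem 7.* (a) A conforming prediction has $Z(\sigma,\hat\ell)\ge Z(\sigma,\ell)/\xi$. Lemma 9 gives $\rho\ge1/(\xi\kappa)$.

(b) A failure that does not fire scores at least $1/(\xi\kappa)$, so Lemma 8 gives the first claim. Given any history, a failure then fires with probability at least

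$$1-\frac{\xi\kappa P_{\rm opt}}{P_{\rm dec}}\ \ge\ 1-\frac{1+\varepsilon/2}{1+\varepsilon}\ \ge\ \frac\varepsilon4 .$$

So $N$ audits are all silent with probability at most $(1-\varepsilon/4)^N$.

(c) The first claim is Lemma 8, and the second follows from (a). For the third, Lemma 9 gives

$$B\ge\frac1\kappa\sum_\sigma\sum_{\ell\ne\hat\ell}\min\{Z(\sigma,\ell),Z(\sigma,\hat\ell)\}.$$

With two classes the double sum equals $P_{\rm opt}$.

The call count is that of $2d$ searches. ∎

### 5.4 A firing carries its own proof

Part (a) holds for every $e$ and $e'$, so checking a firing requires no trust in the tester's randomness. The witness consists of the model, the parameters, $e$, $e'$ and the library's answers. A verifier checks the syndromes and classes, rebuilds the probes, and recomputes $\rho$. All the numbers involved are rationals of length polynomial in the input size and $1/\varepsilon$. If $\rho<1/(\xi\kappa)$, one of the recorded answers contradicts $L_3(\xi)$.

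A small case shows what the audit sees. Three mechanisms flip one detector, with odds $1/4$, $1/4$ and $1/3$. Only the third flips the observable. When the detector fires, the third mechanism alone is the likeliest error, so a minimum-weight rule predicts class 1. Comparing individual errors would excuse every resulting failure.

The two class probabilities are in the ratio $\frac13(1+\frac1{16}):\frac12=17:24$, so class 0 is the better prediction. Take $\xi=1$, $\varepsilon=1/3$ and exact probe answers. Then $\kappa\le7/6$ and $\rho\le17\kappa/24<1/\kappa$. Each of these failures fires.

## 6 What the audit costs, and where it applies

### 6.1 No test is much cheaper

Successful shots need no probes. Stopping after the number of audits in Theorem 7(b), with $\delta=1/3$, uses an expected

$$O\Big(\frac1\varepsilon\Big(\frac1{P_{\rm dec}}+d\log J\Big)\Big)$$

calls. When $d\log J\le1/P_{\rm opt}$, this is $O(1/(\varepsilon P_{\rm opt}))$. The next theorem matches it for $\xi=1$.

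**Theorem 10 (The number of calls is optimal).** Fix a model with $0<P_{\rm opt}\le1/4$ in which every syndrome has probability at most $\varepsilon P_{\rm opt}/20$. Consider any black-box test, with unlimited computation and free choice of the models it submits. Suppose it accepts every $L_3(1)$ library with probability at least $2/3$, and rejects every library with $P_{\rm dec}>(1+\varepsilon)P_{\rm opt}$ with probability at least $2/3$. Then its expected number of calls to a deterministic $L_3(1)$ library is at least $1/(15\varepsilon P_{\rm opt})$.

*Proof.* Let $\mathcal D$ be that library. Mark each syndrome of the fixed model independently with probability $\gamma=4\varepsilon P_{\rm opt}\le1$. Let $\mathcal D'$ agree with $\mathcal D$ everywhere, except that it returns a fixed different class on each marked syndrome.

Marking $\sigma$ raises the error rate by some $s_\sigma\in[0,\Pr(\sigma)]$, and $s_\sigma\ge2\max_\ell Z(\sigma,\ell)-\Pr(\sigma)$. So $\sum_\sigma s_\sigma\ge1-2P_{\rm opt}\ge1/2$.

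The total increase has mean $\mu\ge2\varepsilon P_{\rm opt}$ and variance at most $\mu\varepsilon P_{\rm opt}/20$. By Chebyshev's inequality it exceeds $\varepsilon P_{\rm opt}$ with probability at least $9/10$. The test therefore rejects $\mathcal D'$ with probability at least $3/5$, while it rejects $\mathcal D$ with probability at most $1/3$.

With the same coins, the two runs agree until a marked syndrome is submitted. If the run on $\mathcal D$ makes $q$ calls in expectation, that happens with probability at most $q\gamma$. Hence $q\gamma\ge4/15$. ∎

For fixed $\varepsilon$, the two bounds meet on surface codes of large distance $D$ under independent bit flips at a small fixed rate $p$. There $P_{\rm opt}$ decays exponentially in $D$ [7], while $d\log J$ is polynomial. Pairing each error with its sum with a weight-$D$ logical operator gives $P_{\rm opt}\ge\frac12\big(\frac p{1-p}\big)^D$. Every syndrome has probability at most $(1-p)^{\operatorname{rank}H}=\exp(-\Omega(D^2))$, which is far smaller.

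### 6.2 What a firing does and does not say

As in [1], a firing is a conformance verdict only against a library whose declaration covers the calls made. The leave-one-out test changes only the syndrome. The audit changes the model, and its probes can contain hyperedges even when the original does not.

Both tests show that *some* recorded answer is wrong, which need not be the first one. A library that is good on the original model and poor on the probes can fire the audit. The bound $B\le P_{\rm opt}$ remains valid for it, but may be loose. Lemma 8 also allows a different program to answer the probes.

Theorem 2 is a statement about each syndrome, whereas Theorem 7(b) is about the error rate under the model's noise. We do not claim that the leave-one-out test is faster than a trusted matching solver. Neither test addresses bounded-distance correctness.

## 7 Related work

### 7.1 Checking a program against itself

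Instance checking is due to Blum and Kannan [4]. Shen and Zhong [1] brought oracle-free certificates to decoder libraries, adapting a refutation principle of Paxian and Biere [20].

Degenerate maximum-likelihood decoding is #P-complete [14], and #P-complete problems have instance checkers [18]. A polynomial-time checker for exact $L_3$ therefore exists in principle. That route runs through reductions to and from the permanent and depends on exact answers. It need not accept an approximate library. The audit accepts any declared factor $\xi$, uses a near-linear number of calls per failure, and gives a valid bound from arbitrary answers.

### 7.2 Certified decoding and bounds on the optimal error rate

Banfi et al. [2] bracket the *non-degenerate* maximum-likelihood error rate by branch and bound, leaving shots undecided when the budget runs out. That rate can exceed $P_{\rm opt}$.

Krishnamoorthy et al. [16] certify the most likely class from estimates of class probabilities. They use either hashing with an optimiser that must be trusted, or a statistical test on annealed importance sampling. Tobias, Breuckmann and Placke [24] estimate optimal performance for matchable models by Markov-chain sampling. Lemma 8 needs no correct optimiser and no mixing.

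Cheng, Guo and Pan [5] derive decoder-independent lower bounds from minimum fault sets. Kuo and Ouyang [17] test maximum-likelihood performance from simulation data for erasures. Theorem 7(c) covers every independent-mechanism model and is tight up to $\kappa$ with an exact library.

### 7.3 The closest prior art, and what is added

Sebő [21, 22] showed that the optima of neighbouring $T$-join problems determine an optimal dual solution, and gave an algorithm that improves a family of joins by symmetric differences. Cygan, Gabow and Sankowski [6] recover blossoms from threshold graphs of the weights we call $\tau$. The exact case of Theorem 2 belongs to that theory. What we add is the two-sided bound for untrusted values, and the resulting test. The computation in Appendix A.2 adapts Mehlhorn's Voronoi construction [19].

In classical coding, one bounds the maximum-likelihood error rate by counting failures whose output is likelier than the transmitted word. This practice is usually traced to Dorsch [9], and it corresponds to the case $d=0$ of the audit. Degeneracy breaks it, as Section 5.4 shows.

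Pairing an injected sample with a generated one comes from bidirectional Monte Carlo [12] and Domke's diagnostic [8], which bound marginal likelihoods and divergences. The score $\min\{1,\rho\}$ has the form of a Hastings acceptance probability [13]. Sequential conditioning and taking powers are standard in approximate counting [15, 23]. To our knowledge, the multiplicative bound on the optimal degenerate error rate, its realisation from an untrusted decoder's hard decisions, and the matching bound on calls are new.

## 8 Conclusion

An oracle-free test can guarantee detection. On graphs, deleting each detection event in turn decides whether all the answers are minimum-weight, and bounds their excess when they are not. On arbitrary models, auditing a benchmark's failures either contradicts a maximum-likelihood declaration or shows, with high confidence, that the error rate is near the best possible. When failures are rare, the audit adds at most a constant factor to the calls the benchmark already makes. How tight its bound is for today's approximate libraries remains to be measured.

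## Appendix A. Remaining proofs

### A.1 The lower bound is attained

*Proof of Lemma 4.* The argument shrinks an odd cycle, following Edmonds [10]. Let $Y$ be the minimum cost of a near-perfect matching, and call a matching *minimum* if it attains $Y$. We use induction on $|U|$. For $|U|=1$ both sides are zero.

*Exchange.* Suppose $N$ and $N'$ are minimum and miss distinct points $s$ and $t$. Then $N\triangle N'$ contains an $s$–$t$ path $\Pi$ of even length. The matchings $N\triangle\Pi$ and $N'\triangle\Pi$ are near-perfect and have total cost $2Y$. So both are minimum.

*An odd cycle of cost zero.* Subtracting the smallest cost $\lambda_0$ from every pair lowers both $Y$ and $F$ by $\lambda_0(|U|-1)/2$. We may therefore assume $\tau(u,v)=0$ for some pair $uv$.

Take minimum matchings $N_u$ and $N_v$ that miss $u$ and $v$. Their $u$–$v$ path $\Pi$ and the pair $uv$ form an odd cycle $C$. Let $R$ be the part of $N_u$ outside $C$, which is a perfect matching of $U\setminus C$. For $a\in C$, let $N^a$ be $R$ together with the perfect matching of the path $C-a$.

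Both $N^u=N_u$ and $N^v=N_u\triangle\Pi$ cost $Y$. For any edge $aa'$ of $C$, the matchings $N^a$ and $N^{a'}$ together with $aa'$ use each edge of $C$ once and each pair of $R$ twice. Comparing with the edge $uv$ gives

$$\tau(N^a)+\tau(N^{a'})+\tau(a,a')=2Y .$$

Each matching costs at least $Y$, so $\tau(a,a')=0$. Thus $C$ costs zero, $\tau(R)=Y$, and every $N^a$ is minimum.

*Shrinking.* Replace $C$ by one point $c$, with $\tau'(c,s)=\min_{a\in C}\tau(a,s)$ and all other costs unchanged. The cycle has odd size and lies within one component at every level $\lambda\ge0$. So $F(\tau')=F(\tau)$.

Every near-perfect matching of the smaller set lifts to $U$ at the same cost, by matching inside $C$. It therefore costs at least $Y$. The matching $R$ attains $Y$ and misses $c$.

Now take $s\notin C$ and a minimum matching $N_s$ that misses $s$. Follow the path of $N_s\triangle N^u$ from $s$ to its first point $a$ on $C$. This segment $\Pi'$ uses only pairs of $N_s$ and $R$, and it enters $C$ by a pair of $N_s$. It is therefore the whole $s$–$a$ path of $N_s\triangle N^a$.

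By exchange, $N^a\triangle\Pi'$ is minimum and misses $s$. Exactly one of its pairs leaves $C$, so it projects to a near-perfect matching of the smaller set that misses $s$ and costs at most $Y$.

The smaller set thus satisfies the hypothesis, with minimum $Y$. By induction, $Y=F(\tau')=F(\tau)$. ∎

### A.2 Computing the gap

Run Dijkstra's algorithm from all points of $U$ at once, starting point $t$ at value $y_t$. For every vertex $v$ this gives

$$\pi(v)=\min_{t\in U}\big(y_t+\mathrm{dist}(t,v)\big)$$

and a minimiser $\omega(v)\in U$. Form $O(m)$ links between points of $U$:

- for each edge $uv$ of $G$, link $\omega(u)$ to $\omega(v)$ at cost $\pi(u)+w_{uv}+\pi(v)$;
- for each $t\in U$, link $t$ to $\omega(t)$ at cost $y_t+\pi(t)$, where $\pi$ and $\omega$ are read at the location of $t$.

By the triangle inequality, a link between distinct points costs at least their $\tau$.

Conversely, fix $s,t\in U$. Every vertex $v$ has $\pi(v)\le y_s+\mathrm{dist}(s,v)$ and $\pi(v)\le y_t+\mathrm{dist}(t,v)$. So each edge of a shortest $s$–$t$ path gives a link of cost at most $\tau(s,t)$. The links from $s$ to $\omega(s)$ and from $t$ to $\omega(t)$ obey the same bound. Together they join $s$ to $t$.

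The links and $\tau$ therefore define the same components at every level. Sorting the links and merging components while tracking their parities gives $\mathrm{odd}(\lambda)$, and hence $F(\tau)$, in $O(m\log m)$ operations. ∎
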